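\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\title{Judicious partitions with uncomputable constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A judicious partition problem asks for one vertex partition that makes several edge counts large at once. We prove that the best constant in such a problem can be an uncomputable real number. This happens for graphs, and for digraphs it happens with only two objectives, under any prescribed lower bound on the minimum outdegree. More generally, every local extremal problem on graphs of bounded degree can be restated as a judicious partition problem with the same constant. In contrast, the constant is always computable if there is one objective or if parallel edges are allowed.
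\end{abstract}
\maketitle

\section{Introduction}

Suppose that we wish to split the vertices of a graph or digraph with $m$ edges into parts $V_1,\dots,V_k$ so that a given linear combination of the numbers $e(V_i,V_j)$ is large. To first order this is easy. We place the vertices independently at random with the best possible probabilities, and the complete graph shows that nothing more can be promised.

In a \emph{judicious} partition problem several such quantities must be large simultaneously; see the surveys of Bollob\'as and Scott~\cite{BS} and Scott~\cite{Scott}. Random partitions may now fail, because a vertex of large degree cannot be shared between parts. For example, Scott~\cite{Scott} asked how large both directed cuts of a bipartition can be made in a digraph of minimum outdegree at least $d$. For $d\ge2$, Lee, Loh and Sudakov~\cite{LLS} predicted the answer $(\frac{d-1}{2(2d-1)}+o(1))m$. Folz and Tyomkyn~\cite{FT} recently proved this in a sharp form. They also showed that the nearly extremal digraphs are close to disjoint unions of regular tournaments, all of whose vertices send an edge to one further vertex. Several other problems from~\cite{BS} have been settled lately as well~\cite{LZ,Lin}. Much of the literature follows one plan, in which the vertices of large degree are placed carefully and the others at random. It is natural to ask whether this plan, or any other, can find the best constant in every judicious partition problem. We show that none can.

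To make the question precise, let a \emph{problem} be a list $\Phi=(\phi_1,\dots,\phi_s)$ of rational $k\times k$ matrices, called its \emph{objectives}. For undirected graphs we require the matrices to be symmetric. Viewing a partition of $G$ as a colouring $f\colon V(G)\to[k]$, put
\[
\phi(G,f)=\sum_{uv\in E(G)}\phi(f(u),f(v))
\qquad\text{and}\qquad
J_\Phi(G)=\max_f\min_{1\le i\le s}\phi_i(G,f).
\]
Let $c_d(\Phi)$ be the largest $c$ such that $J_\Phi(G)\ge(c-o(1))m$ for all digraphs with $m$ edges and minimum outdegree at least $d$, as $m\to\infty$. For graphs we use the minimum degree instead, and in both cases $d=0$ imposes no condition. The problem is \emph{unweighted} if all entries are $0$ or $1$, so that each objective counts the edges between prescribed pairs of parts. Scott's question is an unweighted problem with $k=s=2$. A weighted example is the inequality $\binom{k+1}2e(V_i)+\frac k2\sum_{j\ne i}e(V_j)\le m$, $1\le i\le k$, of~\cite{Lin}.

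A real number is \emph{computable} if some algorithm approximates it to any requested accuracy. In particular, an uncomputable number is transcendental.

\begin{theorem}\label{thm:main}
For every integer $d\ge0$ there is a problem $\Phi$ of each of the following kinds such that $c_d(\Phi)$ is uncomputable:
\begin{enumerate}
\item a problem for digraphs with two objectives;
\item an unweighted problem for digraphs;
\item an unweighted problem for graphs.
\end{enumerate}
In each case, access to arbitrarily good approximations of this one number would decide the halting problem.
\end{theorem}

The reason is that judicious partitions can express every local extremal problem on graphs of bounded degree. A \emph{network} is a nonempty finite graph of maximum degree at most $\Delta$, in which every vertex and every ordered pair of adjacent vertices has a label from a fixed finite set. A \emph{local problem} specifies $\Delta$, the label set, a radius $R$, and a cost $\kappa(H,x)\in\{0,\dots,M\}$ for each vertex $x$ of each network $H$. The cost may depend only on the isomorphism type of the labelled ball of radius $R$ rooted at $x$. We write $\bar\kappa(H)$ for the average cost of a vertex, and call $\kappa^*=\inf_H\bar\kappa(H)$ the \emph{optimum}.

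\begin{theorem}\label{thm:universal}
Given a local problem with optimum $\kappa^*$ and an integer $d\ge0$, one can construct
\begin{enumerate}
\item a problem $\Phi$ for digraphs, with two objectives, such that $c_d(\Phi)=\kappa^*$ and $J_\Phi(G)\ge\kappa^*|E(G)|$ for every digraph $G$;
\item a problem $\Phi$ for graphs such that $c_d(\Phi)=\kappa^*$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:local}
There is a local problem such that access to arbitrarily good approximations of its optimum would decide the halting problem.
\end{theorem}

Undecidability is known elsewhere in extremal graph theory. Hatami and Norin~\cite{HN} proved it for linear inequalities between homomorphism densities, and Cs\'oka~\cite{Csoka} for questions about limits of sparse graphs. Those results concern exact inequalities. In their disproof of the Aldous--Lyons conjecture, Bowen, Chapman, Lubotzky and Vidick~\cite{BCLV,BCV} showed that no algorithm approximates the values of all members of a certain infinite family of local problems. Lyons, Terlov and Vidny\'anszky~\cite{LTV} drew consequences for the regularity lemma for graphs of bounded degree. The result of~\cite{BCLV,BCV}, stated below as Theorem~\ref{thm:BCLV}, is the one deep fact that we use. We need it only for Theorem~\ref{thm:local}, where we merge the whole family into a single problem. The proof of Theorem~\ref{thm:universal} is elementary.

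The number of objectives in Theorem~\ref{thm:main}(1) is best possible, and it matters that our graphs have no parallel edges.

\begin{proposition}\label{prop:computable}
If $\Phi$ has one objective, or if parallel edges are allowed in the definition of $c_d(\Phi)$, then $c_d(\Phi)$ can be computed from $\Phi$ to any accuracy.
\end{proposition}

Sections~\ref{sec:cert} and~\ref{sec:tour} express a local cost in terms of partitions. The two parts of Theorem~\ref{thm:universal} are proved in Sections~\ref{sec:digraphs} and~\ref{sec:graphs}, and Theorem~\ref{thm:local} in Section~\ref{sec:local}. Section~\ref{sec:final} contains the proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:computable}, and Section~\ref{sec:remarks} some open questions.

\subsection*{Proof overview}
We describe the directed case. One player chooses a digraph, and the other then chooses a partition. With enough parts, the second player can certify that a given small digraph has \emph{no} homomorphism into the neighbourhood of a vertex, and we pay for such certificates. The first player must therefore make prescribed configurations appear everywhere. A complete digraph would do this too easily, so we also need to keep the degrees small.

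This is the purpose of the second objective. We reward the second player for sharing a certain weighted degree evenly between two parts. The reward can be avoided only if nearly every vertex sends an edge to one sink and, apart from that edge, has indegree and outdegree exactly $D$. Under this restriction homomorphic images of large regular tournaments cannot overlap nontrivially, and we use them to encode the vertices of a network. The resulting extremal digraphs resemble those of~\cite{FT}. They are disjoint regular tournaments joined to a sink, with one more edge leaving each vertex, and those extra edges carry all the information.

For Theorem~\ref{thm:local} we let every test of~\cite{BCLV} occupy its own small share of a network. The optimum is then determined by a convergent weighted sum of the values of all tests, in the manner of Chaitin's halting probability~\cite{Chaitin}.

\vspace{2mm}
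\noindent\textbf{Notation.} Graphs and digraphs are finite and loopless. Except in Proposition~\ref{prop:computable} they have no parallel edges, although a digraph may contain both $uv$ and $vu$. Parts of a partition may be empty. We write $d^+(v)$ and $d^-(v)$ for outdegree and indegree, and call a digraph \emph{$D$-regular} if both always equal $D$. Balls are induced subgraphs. A homomorphism is a map of vertices that takes edges to edges. In a local problem we may and do assume that $\Delta\ge2$ and $M\ge1$.

\vspace{2mm}
\noindent\textbf{Statement on AI use.} The proofs and the text were produced by an AI model. They have not been formally verified.

\section{The certificate lemma}\label{sec:cert}

Fix a finite set $Y$ of vertex labels. A \emph{pattern} is a rooted $Y$-labelled digraph in which every vertex can be reached from the root, together with a cost in $\{0,\dots,M\}$. Suppose that we are given a finite list of patterns, each with at most $\rho$ vertices. For a vertex $v$ of a $Y$-labelled digraph $G$, let $\gamma(G,v)$ be the least cost of a pattern that has a label-preserving homomorphism to $G$ taking the root to $v$. If there is none, put $\gamma(G,v)=M$.

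The next lemma says that a colouring can certify lower bounds on $\gamma$. Colouring a vertex by a description of its neighbourhood is a known device, used for instance by H\"aggkvist and Hell~\cite{HH}.

\begin{lemma}\label{lem:cert}
For every $\Delta\ge1$ one can construct a finite set of \emph{certificates}, each with a label in $Y$ and a value in $\{0,\dots,M\}$, and a set of \emph{consistent} ordered pairs of certificates, such that the following hold for every $Y$-labelled digraph $G$.
\begin{enumerate}
\item Let $v\in V(G)$. Suppose that each vertex on a walk of length at most $\rho$ from $v$ is given a certificate bearing its label, and that each edge on such a walk is consistent. Then the certificate of $v$ has value at most $\gamma(G,v)$.
\item If all indegrees and outdegrees are at most $\Delta$, then the vertices can be given certificates bearing their labels so that every edge is consistent and the certificate of each $v$ has value $\gamma(G,v)$.
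\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=Y\times[(2\Delta)^{2\rho+1}]$, where each element is labelled by its first coordinate. A certificate is a tuple $(\iota,Q_1,\dots,Q_\rho)$ with $\iota\in I$ and $Q_i\subseteq I^2$. Its label is that of $\iota$. Its value is the least cost of a pattern with a label-preserving map to $I$ that takes the root to $\iota$ and every edge into $Q_\rho$, or $M$ if there is no such pattern. The certificates $(\iota,Q_1,\dots,Q_\rho)$ and $(\iota',Q'_1,\dots,Q'_\rho)$ form a consistent pair if
\[
(\iota,\iota')\in Q_i\quad(1\le i\le\rho)
\qquad\text{and}\qquad
Q'_{i-1}\subseteq Q_i\quad(2\le i\le\rho).
\]

For (1), let $v=v_0,\dots,v_j$ be a walk with $1\le j\le\rho$. Consistency gives
\[
(\iota(v_{j-1}),\iota(v_j))\in Q_{\rho-j+1}(v_{j-1})\subseteq\dots\subseteq Q_\rho(v).
\]
Every edge of a pattern ends a walk of length at most $\rho$ from the root. Hence composing a homomorphism from a pattern with $\iota$ gives a map as in the definition of the value.

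For (2), choose $\iota\colon V(G)\to I$ greedily so that it preserves labels and separates any two vertices at distance at most $2\rho$ in the underlying graph. Let $Q_i(v)$ be the image under $\iota$ of the set of edges on walks of length at most $i$ from $v$. Then every edge is consistent. Since $\iota$ is injective on the vertices within $\rho$ steps of $v$, a map as in the definition of the value lifts to a homomorphism into $G$. Thus the value is at least $\gamma(G,v)$, and (1) gives equality.
\end{proof}

\section{Encoding by regular tournaments}\label{sec:tour}

In this section the patterns are unlabelled, that is, $|Y|=1$. Call two tournaments on $b$ vertices \emph{close} if they become isomorphic after at most $3b$ edges are reversed.

\begin{lemma}\label{lem:far}
For every $L$ and every sufficiently large odd $b$, there are $L$ regular tournaments on $b$ vertices no two of which are close.
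\end{lemma}

\begin{proof}
Let $b=2r+1$, and let $T$ be any tournament on $[r]$. Take vertices $u_i,u_i'$ for $i\in[r]$ and a vertex $w$. For each $i$ add the edges $u_iu_i'$, $u_i'w$ and $wu_i$. For each edge $ij$ of $T$ add $u_iu_j$, $u_i'u_j'$, $u_ju_i'$ and $u_j'u_i$. This gives $2^{\binom r2}$ distinct regular tournaments on a fixed vertex set. Each is close to at most $b!\,b^{6b}$ of them, so a greedy choice succeeds.
\end{proof}

\begin{lemma}\label{lem:encode}
Given a local problem with optimum $\kappa^*$ and an integer $d$, one can construct an integer $D\ge\max\{d,3\}$ and a finite list of patterns with the following properties.
\begin{enumerate}
\item Every digraph $G$ of maximum outdegree at most $D$ satisfies $\sum_v\gamma(G,v)\ge\kappa^*|V(G)|$.
\item For every $\varepsilon>0$, some nonempty $D$-regular digraph $G$ satisfies $\sum_v\gamma(G,v)\le(\kappa^*+\varepsilon)|V(G)|$.
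\end{enumerate}
\end{lemma}

\begin{proof}
We first move all labels to the vertices. Let a \emph{type} be a pair $(i,\mu)$, where $i\in[\Delta^{2R+3}]$ and $\mu$ maps $[\Delta^{2R+3}]$ to the label set. A graph of maximum degree at most $\Delta$ with a type $(i_x,\mu_x)$ at each vertex $x$ defines a network: $x$ gets the label $\mu_x(i_x)$, and $(x,y)$ gets $\mu_x(i_y)$. So $\kappa$ is defined on typed graphs, and depends only on typed balls of radius $R$. Call a typed graph \emph{separated} if distinct vertices at distance at most $2R+2$ have distinct types. By a greedy choice of the $i_x$, every network arises from a separated graph. Number the types $1,\dots,L$.

Choose $D\ge\max\{d,3,L\}$ so that Lemma~\ref{lem:far} gives tournaments $T_1,\dots,T_L$ on $b=2D-1$ vertices. A regular tournament is strongly connected, and hence Hamiltonian~\cite{Camion}. We may therefore assume that each $T_i$ has vertex set $\mathbb Z_b$ and contains the edge from $j+1$ to $j$ for every $j$.

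Let $H$ be a separated graph, and write $\ell(x)\in[L]\subseteq\mathbb Z_b$ for the type of $x$. We define a digraph $\widehat H$ on $V(H)\times\mathbb Z_b$. On the \emph{block} $\{x\}\times\mathbb Z_b$ place $T_{\ell(x)}$. From each vertex $(x,j)$ add one \emph{extra} edge. It goes to $(y,\ell(x)+1)$ if $x$ has a neighbour $y$ of type $j$, and to $(x,j+1)$ otherwise. Each vertex also receives exactly one extra edge, so $\widehat H$ is $D$-regular. The blocks of adjacent vertices are joined by an edge in each direction.

For every separated $H$, every $x\in V(H)$ and every $j\in\mathbb Z_b$, take the subdigraph of $\widehat H$ induced by the blocks of the vertices at distance at most $R+1$ from $x$. Give it the root $(x,j)$ and the cost $\kappa(H,x)$. These are our patterns. Each depends only on a ball of radius $R+2$, so they form a finite list that we can compute. Since $\gamma(\widehat H,(x,j))\le\kappa(H,x)$, property (2) holds.

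To prove (1), let $G$ have maximum outdegree at most $D$. A homomorphism from $T_i$ to $G$ is injective because $G$ has no loops. Call its image a \emph{copy of type $i$}.

\medskip
\noindent\emph{Claim 1. Copies of different types are disjoint.}

Suppose that two copies meet in a nonempty set $S$. A vertex of $S$ has $D-1$ outneighbours in each of the two tournaments, and at most $D$ in $G$. So at least $D-2$ of its outgoing edges belong to both tournaments, and these end in $S$. Consequently $|S|\ge2(D-2)+1=b-2$, and the tournaments disagree on at most $b$ pairs inside $S$. At most $2b$ further pairs of either tournament are not inside $S$. The two tournaments are therefore close, which proves the claim.

\medskip
Consider a homomorphism $h$ to $G$ from a pattern defined by $H$ and $x$, and write $h(y)$ for the image of the block of $y$. We call $h(y)$ a \emph{cell} if $y$ is at distance at most $R$ from $x$.

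\medskip
\noindent\emph{Claim 2. Every edge of $G$ leaving a cell $h(y)$ ends in $h(y')$ for some neighbour $y'$ of $y$. Every copy that meets a cell has the same vertex set as that cell.}

The image of the extra edge leaving $(y,j)$ differs from the images of the $D-1$ tournament edges leaving $(y,j)$. If the extra edge stays in the block, this follows from injectivity, and otherwise it follows from Claim~1. These $D$ edges are thus all the edges leaving $h(y,j)$, which gives the first assertion. A copy meeting $h(y)$ has type $\ell(y)$ and is strongly connected. If it were not contained in $h(y)$, one of its edges would leave $h(y)$, and it would meet a copy of another type. This contradicts Claim~1. As both sets have $b$ vertices, the claim follows.

\medskip
In particular, distinct cells are disjoint. Let $H'$ be the typed graph whose vertices are the cells arising from all homomorphisms of all patterns, two cells being adjacent if an edge of $G$ joins them. By Claim~2, and because adjacent blocks of a pattern are joined both ways, adjacent cells are joined in both directions. Hence the neighbours of a cell $h(y)$ in $H'$ are exactly those sets $h(y')$, with $y'$ adjacent to $y$, that are cells. So $H'$ has maximum degree at most $\Delta$. Moreover, the blocks of a pattern have distinct types, and so have distinct images. It follows that $h$ is an isomorphism between the balls of radius $R$ around $x$ in $H$ and around $h(x)$ in $H'$. The cost of the pattern is therefore $\kappa(H',h(x))$.

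We conclude that $\gamma(G,v)\ge\kappa(H',K)$ whenever $v$ lies in a cell $K$, and that $\gamma(G,v)=M\ge\kappa^*$ if $v$ lies in no cell. All cells have $b$ vertices, and $\bar\kappa(H')\ge\kappa^*$ if there is any cell. This proves (1).
\end{proof}

\section{Two objectives for digraphs}\label{sec:digraphs}

Fix $D\ge1$. For a vertex $v$ of a digraph put
\[
x(v)=(D+1)d^-(v)-D\,d^+(v),
\]
and write $x(S)=\sum_{v\in S}x(v)$. Given a vertex $z$, call $v\ne z$ \emph{clean} if $d^-(v)=D$, $d^+(v)=D+1$, and $vz$ is an edge. The following stability lemma is where we use that parallel edges are forbidden.

\begin{lemma}\label{lem:stable}
Let $z$ be a vertex of a digraph, and put $\delta=\sum_{v\ne z}|x(v)|$. Then all but at most $4(D+1)^2\delta$ edges have a clean tail.
\end{lemma}

\begin{proof}
For $v\ne z$ let $a(v)\in\{0,1\}$ be the number of edges from $v$ to $z$, and put $y(v)=d^-(v)-Da(v)$. We have $D(d^+(v)-d^-(v))=d^-(v)-x(v)$ and
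\[
\sum_{v\ne z}\bigl(d^+(v)-d^-(v)\bigr)=d^-(z)-d^+(z)=\sum_{v\ne z}a(v)-d^+(z).
\]
Therefore
\[
\sum_{v\ne z}y(v)+D\,d^+(z)=\sum_{v\ne z}x(v)\le\delta.
\]
If $x(v)=0$, then $D$ divides $d^-(v)$, and $d^-(v)>0$ whenever $a(v)=1$. So $y(v)\ge0$ in this case, and in every case $y(v)\ge-D|x(v)|$. It follows that
\begin{equation}\label{eq:xy}
\sum_{v\ne z}\bigl(|x(v)|+|y(v)|\bigr)+d^+(z)\le2(D+1)\delta.
\end{equation}
A vertex $v\neq z$ with $x(v)=y(v)=0$ is clean or isolated. Any other $v\ne z$ satisfies
\[
d^+(v)\le2d^-(v)+|x(v)|\le2D+2|y(v)|+|x(v)|\le2(D+1)\bigl(|x(v)|+|y(v)|\bigr).
\]
Summing and applying \eqref{eq:xy} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}(1)]
Take $D$ and the patterns from Lemma~\ref{lem:encode}, and apply Lemma~\ref{lem:cert} with degree bound $D$. Put
\[
P=(D+1)D^{\rho+1}M\qquad\text{and}\qquad W=8(D+1)^2(M+P).
\]
A colour has two coordinates. The first is a certificate or the symbol $\bot$, and it determines an objective $\psi$ as follows. Suppose that the tail of an edge has a certificate, and that either the head has $\bot$ or the two certificates are consistent. Then the weight of the edge is the value of the certificate at its tail. Every other edge has weight $-P$.

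The second coordinate divides the vertices into three sets $A,B,C$. Our objectives are
\[
\phi_1=\psi+W\bigl(x(A)-x(C)\bigr)
\qquad\text{and}\qquad
\phi_2=\psi+W\bigl(x(B)-x(C)\bigr).
\]
They have the required form, since $x(S)=\sum_{uv\in E(G)}\bigl((D+1)\mathbf 1_{v\in S}-D\mathbf 1_{u\in S}\bigr)$.

Let $G$ be any digraph with $m>0$ edges. Choose $z$ with $x(z)$ maximal, and define $\delta$ as in Lemma~\ref{lem:stable}. Note that $x(z)>0$, since $x(V(G))=m$. Put the vertices with $x(v)<0$ in $C$. List the others in non-increasing order of $x$, starting with $z$, and put them alternately in $A$ and $B$. Then $x(A)\ge x(B)\ge x(A\setminus\{z\})$, so
\[
x(A)-x(C)\ge x(B)-x(C)\ge\delta/2.
\]
The clean vertices induce a digraph $G_0$ with all indegrees and outdegrees at most $D$. Give them the certificates of Lemma~\ref{lem:cert}(2), and give $\bot$ to every other vertex. Let $\sigma=m-(D+1)|V(G_0)|$ be the number of edges without a clean tail. Lemmas~\ref{lem:encode}(1) and~\ref{lem:stable} give
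\[
\psi=(D+1)\sum_{v\in V(G_0)}\gamma(G_0,v)-P\sigma
\ge\kappa^*m-(M+P)\sigma\ge\kappa^*m-\frac{W\delta}2.
\]
Hence $J_\Phi(G)\ge\kappa^*m$.

For the converse, let $G_0$ be a $D$-regular digraph from Lemma~\ref{lem:encode}(2). Form $G$ by adding a sink $z$ that receives an edge from every vertex, so that $m=(D+1)|V(G_0)|$. Consider any colouring. We have $x(z)=m$ and $x(v)=0$ for all $v\ne z$. One of $A$ and $B$ misses $z$, and therefore $\min\{\phi_1,\phi_2\}\le\psi$.

Call a vertex \emph{faulty} if it is the tail of an edge of weight $-P$. This includes every vertex of $G_0$ coloured $\bot$. If no faulty vertex is within $\rho$ steps of $v\in V(G_0)$, then by Lemma~\ref{lem:cert}(1) each edge leaving $v$ has weight at most $\gamma(G_0,v)$. A faulty vertex can be reached within $\rho$ steps from at most $D^{\rho+1}$ vertices, and the positive weights on the edges leaving these add up to at most $P$. This is cancelled by the edge of weight $-P$. Thus
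\[
J_\Phi(G)\le(D+1)\sum_{v\in V(G_0)}\gamma(G_0,v)\le(\kappa^*+\varepsilon)m.
\]
We can make $m$ arbitrarily large by taking disjoint copies of $G_0$. Adding $d$ edges out of $z$ makes the minimum outdegree at least $d$ and changes $J_\Phi$ by $O(1)$. So $c_d(\Phi)=\kappa^*$.
\end{proof}

\section{Undirected graphs}\label{sec:graphs}

For graphs we replace the sink by several vertices of large degree. Each remaining vertex will miss exactly one of them, and this gives it a label that a colouring cannot misreport cheaply. We first pass to a local problem without labels.

\begin{lemma}\label{lem:plain}
Given a local problem with optimum $\kappa^*$ and an integer $d$, one can construct a local problem on unlabelled graphs of maximum degree at most $\Delta$, for some $\Delta\ge\max\{d,5\}$, whose optimum is $\kappa^*$ and is approached by $\Delta$-regular graphs.
\end{lemma}

\begin{proof}
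Take $D$ and $\gamma$ from Lemma~\ref{lem:encode}, and put $\Delta=D+2$. Let $\Gamma$ be $K_{D+3}$ with the edges of a star $K_{1,D}$ removed. The centre of the star is the only vertex of degree $2$ in $\Gamma$, its leaves have degree $D+1$, and every edge of $\Gamma$ lies in a triangle.

Given a graph $H$ of maximum degree at most $\Delta$, consider the subgraph formed by the edges that lie in triangles. Let its components isomorphic to $\Gamma$ be the vertices of a digraph $G$, with an edge from $u$ to $v\ne u$ if the centre of $u$ has a neighbour in $v$. Then $G$ has maximum outdegree at most $D$. Give each vertex of such a component $u$ the cost $\gamma(G,u)$, and every other vertex the cost $M$. This cost is local, and by Lemma~\ref{lem:encode}(1) its average is at least $\kappa^*$.

Conversely, let $G$ be $D$-regular. Replace each vertex by a copy of $\Gamma$, and for each edge $uv$ join the centre of $u$ to a leaf of $v$, using every leaf once. The result is $\Delta$-regular and no new edge lies in a triangle, so the procedure above recovers $G$. Now apply Lemma~\ref{lem:encode}(2).
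\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}(2)]
We may assume that the local problem, with cost $\kappa$ and radius $R$, is as in Lemma~\ref{lem:plain}. Put
\[
t=\Delta^{2R+3},\qquad \nu=\frac1{t-1+\Delta/2},\qquad C=2\Delta+t+1,
\]
and note that $\Delta$ and $t-1$ are coprime.

Consider all rooted graphs of maximum degree at most $\Delta$ in which every vertex is within distance $R+1$ of the root, and every vertex within distance $R$ has degree $\Delta$. Label each of them injectively by $[t]$ in all possible ways, regard it as a symmetric digraph, and give it the cost of its root. These are our patterns. A label-preserving homomorphism from a pattern is injective. If its target $H$ has maximum degree at most $\Delta$, it is therefore an isomorphism between balls of radius $R$. So
\begin{equation}\label{eq:gamma}
\gamma(H,v)\ge\kappa(H,v)
\end{equation}
for every labelling of such a graph $H$. Equality holds if $H$ is $\Delta$-regular and distinct vertices at distance at most $2R+2$ have distinct labels. Take the certificates from Lemma~\ref{lem:cert}.

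\medskip
\noindent\emph{The objectives.} Every colour has a \emph{mode} $j\in\{0,1,2,3\}$ and is either \emph{light} or \emph{heavy}. A light colour also has a class in $[\lceil6/\nu\rceil+1]$, a sign $\omega\in\{-1,1\}$ and a certificate. A heavy colour of mode $j$ has a class in $[t_j]$. We use the parameters
\[
\begin{array}{c|cccc}
j&0&1&2&3\\ \hline
t_j&1&t+1&t-1&t\\
\theta_j&0&1/8&1-1/(2t)&1/8
\end{array}
\]
and put $P=2\Delta^{\rho+1}M/\nu$ and $W=C(P+4tM)$.

An edge is \emph{illegal} if its ends have different modes or are both heavy. We define an objective $\psi$. A legal edge of mode $1$ or $2$ has weight $M$. A legal edge $uv$ of mode $0$ or $3$ has weight $W(t-1)(\omega_u+\omega_v)$ if both ends are light, and $-W\Delta\omega_u$ if only $u$ is light. In mode $3$ we add to this weight
\begin{itemize}
\item $-P$, if both ends are light and their certificates are inconsistent in either order;
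\item $-P$, if $u$ is light, $v$ is heavy, and the label of the certificate of $u$ is the class of $v$;
\item $g_u/(\nu(t-1))$, if $u$ is light and $v$ is heavy of any other class, where $g_u$ is the value of the certificate of $u$.
\end{itemize}
Edges of the first two kinds are \emph{faulty}. Let $B$ be the largest absolute value of the weight of a legal edge, and put
\[
\varepsilon=\frac1{8t(\Delta+t+2)}\qquad\text{and}\qquad P'=\frac B{\varepsilon\nu}.
\]
An illegal edge has weight $-P'$.

Write $\vol(S)$ for the sum of the degrees in $S$, and let $m_j$ be half the volume of the set of vertices of mode $j$. The \emph{guards} are the quantities
\[
\frac{\nu m_j}2-\vol(S)\qquad\text{and}\qquad\vol(S')-\theta_j\nu m_j,
\]
where $j$ is a mode, $S$ is the set of light vertices of mode $j$ in a given class, and $S'$ is the set of heavy vertices of mode $j$ in a given class. Each guard is a sum of edge weights. The objectives of $\Phi$ are $\psi$, and $\psi+P'\ell$ for each guard $\ell$.

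\medskip
\noindent\emph{The lower bound.} Let $G$ have $m$ edges, with $m$ large, and let $Z$ be the set of vertices of degree at least $\nu m/8$. We give all vertices the same mode, so the guards of the other modes vanish. The vertices of $Z$ are heavy. The others are light, and we pack them greedily into the light classes so that each class has volume at most $\nu m/2$. Since $|Z|=O(1)$, only $O(1)$ edges are illegal. It remains to make the heavy guards nonnegative and $\psi\ge\kappa^*m-O(1)$.

If $|Z|>t$, use mode $1$ with all heavy classes nonempty. Then $\psi\ge Mm-O(1)$.

Suppose that $|Z|\le t$. Let a light vertex $v$ have $d_L(v)$ light and $d_Z(v)$ heavy neighbours, and put
\[
x(v)=(t-1)d_L(v)-\Delta d_Z(v),\qquad \delta=\sum_{v\notin Z}|x(v)|.
\]
Call $v$ \emph{clean} if $d_L(v)=\Delta$ and $d_Z(v)=t-1$, and let $n$ be the number of clean vertices. If $x(v)=0$, then $t-1$ divides $d_Z(v)\le t$, so $v$ is clean or isolated. Otherwise its degree is at most $|x(v)|+2\Delta+t\le C|x(v)|$. Hence at most $C\delta$ edges meet a light vertex that is not clean. Summing $d_Z(v)+d_L(v)/2$ over the light vertices gives
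\begin{equation}\label{eq:clean}
n/\nu\ge m-C\delta-O(1).
\end{equation}
Choose the signs so that $\omega_vx(v)=|x(v)|$. In modes $0$ and $3$ the terms involving signs then add up to $W\delta$.

If $|Z|<t$ and $C\delta>m/(4t)$, use mode $0$. Then $\psi\ge W\delta-O(1)\ge Mm-O(1)$.

If $|Z|<t$ and $C\delta\le m/(4t)$, then \eqref{eq:clean} gives $n\ge\theta_2\nu m$. Thus $|Z|=t-1$, and each vertex of $Z$ is adjacent to all clean vertices. Use mode $2$ with one vertex in each heavy class. Again $\psi\ge Mm-O(1)$.

If $|Z|=t$, use mode $3$ with one vertex in each heavy class. Label each clean vertex by the class of the vertex of $Z$ that it misses. Apply Lemma~\ref{lem:cert}(2) to the graph induced by the clean vertices, and give the other light vertices arbitrary certificates. At most $C\delta$ edges are faulty, so \eqref{eq:gamma} and \eqref{eq:clean} give
\[
\psi\ge\kappa^*n/\nu+W\delta-PC\delta-O(1)\ge\kappa^*m-O(1).
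\]

\medskip
\noindent\emph{The upper bound.} Let $H$ be a $\Delta$-regular graph. Label it greedily by $[t]$ so that equality holds in \eqref{eq:gamma}. After taking disjoint copies with cyclically shifted labels, we may assume that its order $n$ is large and that each label is used $n/t$ times. Form $G$ by adding \emph{hubs} $z_1,\dots,z_t$, where $z_i$ is joined to the vertices of $H$ whose label is not $i$. Then $G$ has $m=n/\nu$ edges and minimum degree at least $d$. It suffices to show that $J_\Phi(G)\le\bar\kappa(H)m$.

Consider a colouring for which every objective is positive. By the choice of $P'$, fewer than $\varepsilon n$ edges are illegal and every guard exceeds $-\varepsilon n$. Any two hubs have at least $n/2$ common neighbours, so all hubs have the same mode $j$. A hub has degree $(1-1/t)n>n/2+\varepsilon n$, so it is heavy. Let $X$ be the set of vertices of $H$ that are heavy or have a mode other than $j$. Each sends an illegal edge to a hub. Hence $|X|<\varepsilon n$ and $\vol(X)<\varepsilon(\Delta+t)n$, and consequently $\nu m_j\ge(1-\varepsilon)n$. The guards now show that the hubs in each heavy class of mode $j$ have total degree greater than
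\[
\bigl(\theta_j-\varepsilon(\Delta+t+2)\bigr)n=\Bigl(\theta_j-\frac1{8t}\Bigr)n.
\]
For $j=1$ this requires $t+1$ hubs, and for $j=2$ it requires $2(t-1)$. So $j\in\{0,3\}$, and if $j=3$ then each heavy class contains exactly one hub.

Recolour the vertices of $X$ with arbitrary light colours of mode $j$. This removes at least $|X|$ illegal edges and affects at most $(\Delta+t)|X|$ edges. As $P'\ge2B(\Delta+t)$, it does not decrease $\psi$. Every vertex of $H$ is now light with $\Delta$ light and $t-1$ heavy neighbours, so the terms involving signs cancel. If $j=0$, we get $\psi=0$.

If $j=3$, rename the hubs and labels so that $z_i$ has class $i$. Equality in \eqref{eq:gamma} is preserved. A vertex of $H$ on no faulty edge has a certificate bearing its true label. If no vertex of $H$ within distance $\rho$ of $v$ in $H$ is on a faulty edge, then Lemma~\ref{lem:cert}(1) gives $g_v\le\kappa(H,v)$. Each faulty edge spoils this for at most $2\Delta^{\rho+1}$ vertices, which together earn at most $P$. Therefore $\psi\le\sum_v\kappa(H,v)/\nu=\bar\kappa(H)m$.
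\end{proof}

\section{An uncomputable optimum}\label{sec:local}

A \emph{subgroup test} $T$ consists of words $w_1,\dots,w_p$ in a finitely generated free group and a function $\{0,1\}^p\to\mathbb Q\cap[0,1]$. Given an action of the group on a finite nonempty set, the \emph{score} of a point $x$ is this function applied to the truth values of the statements $w_ix=x$. The \emph{sofic value} $\val(T)$ is the supremum, over all such actions, of the average score. The following combines the main theorems of~\cite{BCLV} and~\cite{BCV}. There a test is a rational distribution on finitely many challenges, which we have averaged into one function.

\begin{theorem}[\cite{BCLV,BCV}]\label{thm:BCLV}
Given a Turing machine, one can compute a subgroup test $T$ and a rational $\varepsilon>0$ such that $\val(T)=1$ if the machine halts, and $\val(T)\le1-\varepsilon$ otherwise.
\end{theorem}

We first write all tests in one alphabet,
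\[
\Sigma=\{\alpha,\alpha^{-1},\beta,\beta^{-1},\eta,\eta^{-1},\mathsf E,\mathsf N,\#\}.
\]
A \emph{program} is a nonempty word $\pi=\pi_1\dots\pi_h$ over $\Sigma$. Let $\alpha,\beta,\eta$ be permutations of a finite nonempty set $X$, and let $\mathsf E,\mathsf N,\#$ act as the identity. The \emph{trajectory} of $x\in X$ is given by $x_0=x$ and $x_i=\pi_ix_{i-1}$. Position $i$ \emph{fails} if $\pi_i=\mathsf E$ and $x_i\ne x$, or if $\pi_i=\mathsf N$ and $x_i=x$. The program \emph{accepts} $x$ if there are two occurrences of $\#$ with no failing position between them. Let $\val(\pi)$ be the supremum, over all $X,\alpha,\beta,\eta$, of the proportion of accepted points.

\begin{lemma}\label{lem:program}
Given a subgroup test $T$, one can compute a program $\pi$ with $\val(\pi)=\val(T)$.
\end{lemma}

\begin{proof}
A program can express any Boolean combination of statements $wx=x$, where $w$ is a group word in $\alpha,\beta,\eta$. Indeed, write the combination in disjunctive normal form and put $\#$ between the conjunctions and at both ends. For each literal, apply $w$, write $\mathsf E$ or $\mathsf N$, and apply $w^{-1}$.

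Let $T$ have generators $s_0,\dots,s_{r-1}$, and choose an integer $q\ge r$ such that all scores are multiples of $1/q$. Interpret $s_i$ as $\beta^{-i}\alpha\beta^i$. Call $y$ a \emph{base point} if $\beta^qy=y$, $\eta y=y$, and $\eta\beta^iy\ne\beta^iy$ for $0<i<q$. The $\beta$-orbit of a base point has $q$ elements and contains no other base point. Call a base point $y$ \emph{complete} if only base points are visited when the words of $T$ are applied to $y$, one letter $s_i^{\pm1}$ at a time. Let $\pi$ accept $x$ exactly when, for some $0\le j<q$, the point $\beta^{-j}x$ is a complete base point with score greater than $j/q$. This is a Boolean combination as above.

Given $X,\alpha,\beta,\eta$, let $X_0$ be the set of base points, so that $q|X_0|\le|X|$. Restrict each $s_i$ to $X_0\cap s_i^{-1}X_0$, and extend it to a permutation of $X_0$. Complete points keep their scores, and each accounts for $q$ times its score in accepted points. So at most $q|X_0|\val(T)$ points are accepted, and $\val(\pi)\le\val(T)$.

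Conversely, given an action of $s_0,\dots,s_{r-1}$ on $X_0$, put $X=X_0\times\mathbb Z_q\times\mathbb Z_2$ and call the second coordinate the layer. Let $\beta$ add $1$ to the layer. Let $\alpha$ act as $s_i$ on the first coordinate in layer $i<r$, and trivially in the other layers. Let $\eta$ change the last coordinate outside layer $0$ and fix layer $0$. The base points are the points of layer $0$, all are complete, and the proportion of accepted points is the average score on $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $K=54$ and
\[
\Omega=\sum_\pi2^{1-|\pi|}K^{-|\pi|}\val(\pi),
\]
where the sum is over all programs. Trying all finite actions produces lower bounds converging to each $\val(\pi)$. If we can approximate $\Omega$, we can continue until the corresponding lower bound for $\Omega$ is as accurate as we wish. Since every weight is positive, this approximates any given $\val(\pi)$, and so decides the halting problem by Theorem~\ref{thm:BCLV} and Lemma~\ref{lem:program}. It therefore suffices to construct a local problem with optimum $1-\Omega$.

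\medskip
\noindent\emph{The networks.} Each vertex has a symbol from $\Sigma\cup\{\$,\circ\}$ and an auxiliary tag. The labels also record named arrows between equal or adjacent vertices. The names are
\[
\mathrm{next},\ \alpha,\ \beta,\ \eta,\ \tau,\ q_0,\ q_1,\ q_2,\qquad o_{\sigma,i},\ p_{\sigma,i}\quad(\sigma\in\Sigma,\ i\in[K]),
\]
and the degree bound is twice the number of names. We divide the names into groups. One group is $\{q_1,q_2\}$, for each $\sigma$ there are groups $\{o_{\sigma,i}:i\in[K]\}$ and $\{p_{\sigma,i}:i\in[K]\}$, and every other name forms its own group. We ignore any two arrows that have the same name and tail, or that have names in the same group and the same head. Each name then defines a partial injection, and the maps in a group have disjoint images. Write $v^+$ for $\mathrm{next}(v)$.

A \emph{string} is a component $v_1\dots v_h$ of $\mathrm{next}$ that is a path, possibly with one vertex. It is a \emph{run of $\pi$} if its symbols spell the program $\pi$, and a \emph{coin} if they all equal $\$$. Position $i$ of a run fails if $\pi_i=\mathsf E$ and $\tau$ does not fix $v_i$, or if $\pi_i=\mathsf N$ and $\tau$ fixes $v_i$. The run is \emph{accepting} if some two occurrences of $\#$ have no failing position between them. In the following rules, maps between strings must take the $i$th vertex to the $i$th vertex. The first three rules concern a run $v_1\dots v_h$ of $\pi$, with $\sigma=\pi_h$.
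\begin{enumerate}
\item[(R1)] If $h=1$, then every $o_{\sigma,i}$ is defined at $v_1$. If $h\ge2$, then every $p_{\sigma,i}$ maps $v_1\dots v_{h-1}$ onto a run of $\pi_1\dots\pi_{h-1}$.
\item[(R2)] Each of $\alpha^{\pm1},\beta^{\pm1},\eta^{\pm1}$ maps the run onto a run of $\pi$.
\item[(R3)] We have $\tau(v_1)=\pi_1v_1$, and $\tau(v_i)=\pi_i\bigl(\tau(v_{i-1})^+\bigr)$ for $i\ge2$.
\item[(R4)] For a coin of length $h$, either $q_0$ maps it onto an accepting run, or each of $q_1$ and $q_2$ maps it onto the first $h$ vertices of a coin of length $h+1$.
\end{enumerate}

These rules can be enforced by conditions of bounded radius at the vertices of the string. For instance, $f$ maps a string onto a string with the same symbols precisely when the following holds at each of its vertices $v$. The vertex $f(v)$ exists and has the symbol of $v$, it has a predecessor if and only if $v$ does, it has a successor if and only if $v$ does, and $f(v^+)=f(v)^+$ when $v^+$ exists. If the lengths differ by one, only the conditions at the last two vertices change. The remaining information is kept in the tags, which consecutive vertices compare. The tags of a run record its last letter. The tags of a coin record which alternative of (R4) it uses. In the first alternative they also record how many of the two chosen occurrences of $\#$ have been reached. This number may rise only by one, only at a $\#$, and must end at $2$, and no position may fail while it equals $1$.

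Call a vertex \emph{bad} if one of its conditions fails, with no conditions imposed at the symbol $\circ$. A run or coin without bad vertices obeys its rules, and we call it \emph{sound}. Conversely, a run or coin that obeys its rules can be given tags that make it sound. Define the cost of a vertex $v$ to be
\[
1-\mathbf 1[v\text{ is a coin of length }1]+3\cdot\mathbf 1[v\text{ is bad}].
\]

\medskip
\noindent\emph{Claim 1. The optimum is at least $1-\Omega$.}

Consider a network with $n$ vertices. Let $N_\pi$, $A_\pi$ and $U_\pi$ be the numbers of runs, accepting runs and unsound runs of $\pi$, and put $U=\sum_\pi U_\pi$. For the empty word put $N_\emptyset=n$. By (R1) we have $N_{\pi\sigma}\le N_\pi/K+U_{\pi\sigma}$. Thus the numbers $E_\pi=\max\{0,N_\pi-nK^{-|\pi|}\}$ satisfy $E_\emptyset=0$ and $E_{\pi\sigma}\le E_\pi/K+U_{\pi\sigma}$. Summing and using $|\Sigma|=9$, we get
\begin{equation}\label{eq:excess}
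\sum_\pi E_\pi\le2U.
\end{equation}

Fix $\pi$ of length $h$, and let $X$ be the set of its runs. The pairs of runs such that $\alpha$ maps the first onto the second form a partial injection of $X$. Extend it to a permutation, and do the same for $\beta$ and $\eta$. Let $x=v_1\dots v_h$ be a run with trajectory $x_0,\dots,x_h$ in this action. If $x_0,\dots,x_{h-1}$ are sound, then (R2), (R3) and induction show that $\tau(v_i)$ is the $i$th vertex of $x_i$. In that case $x$ is accepting if and only if $\pi$ accepts it. Each map $x\mapsto x_i$ is a permutation, so at most $hU_\pi$ runs are not of this kind. Hence
\begin{equation}\label{eq:accept}
A_\pi\le\val(\pi)N_\pi+hU_\pi\le\val(\pi)nK^{-h}+E_\pi+hU_\pi.
\end{equation}

Let $C_h$ be the number of coins of length $h$, and let $U'_h$ of them be unsound. By (R4),
\[
C_h\le U'_h+\sum_{|\pi|=h}A_\pi+\frac{C_{h+1}}2.
\]
Iterating, and then using \eqref{eq:excess}, \eqref{eq:accept} and $h2^{1-h}\le1$, we obtain
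\[
C_1\le\sum_hU'_h+\sum_\pi2^{1-|\pi|}A_\pi\le\Omega n+\sum_hU'_h+3U.
\]
Each unsound string contains its own bad vertex, so the total cost is at least $(1-\Omega)n$.

\medskip
\noindent\emph{Claim 2. The optimum is at most $1-\Omega$.}

Fix $h_0$. For each program $\pi$ of length at most $h_0$ choose a finite action, and let $a_\pi$ be its proportion of accepted points. Take $n$ vertices, with $n$ sufficiently divisible. Create $nK^{-|\pi|}$ runs of each such $\pi$, and identify them with the points of disjoint copies of its action. This defines $\alpha,\beta,\eta$, and (R3) then defines an injective map $\tau$. The numbers of runs allow (R1) to be satisfied, since for each $\sigma$ all $n$ vertices are available as images of the $o_{\sigma,i}$. For $h=h_0,\dots,1$ in turn, create one coin of length $h$ for each accepting run of length $h$, then pair up the coins of length $h+1$ and create one more for each pair. This satisfies (R4).

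A run of length $h$ uses $h$ vertices and accounts for at most $\sum_{j\le h}j2^{j-h}\le2h$ vertices in coins. So the strings need at most
\[
3n\sum_{h\ge1}h(9/K)^h=\frac{18n}{25}
\]
vertices, and can be chosen disjoint. Give the other vertices the symbol $\circ$. With suitable tags no vertex is bad, and the average cost is $1-\sum_{|\pi|\le h_0}2^{1-|\pi|}K^{-|\pi|}a_\pi$. Letting $a_\pi\to\val(\pi)$ and $h_0\to\infty$ proves the claim and the theorem.
\end{proof}

\section{Removing weights, and the computable cases}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Theorems~\ref{thm:universal} and~\ref{thm:local}. These also give a weighted problem for graphs, so it remains to remove the weights from a problem $\Phi=(\phi_1,\dots,\phi_s)$ of either kind.

Applying an increasing rational affine function to all entries applies the same function to $c_d(\Phi)$. We may therefore assume that the entries lie in $\{0,\dots,N\}$, and write $\phi_i=\sum_{r\in\mathbb Z_N}\phi_{i,r}$ with $0/1$ matrices $\phi_{i,r}$, symmetric if $\phi_i$ is. Let $\Phi'$ have colour set $[k]\times\mathbb Z_N$ and the $sN$ objectives
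\[
\phi'_{i,r}\bigl((a,x),(b,y)\bigr)=\phi_{i,r+x+y}(a,b).
\]
For fixed $i$ these add up to $\phi_i(a,b)$, so $J_{\Phi'}(G)\le J_\Phi(G)/N$.

Now take an optimal colouring $f$ for $\Phi$, and choose the second coordinates independently and uniformly at random. The objective $\phi'_{i,r}$ has mean $\phi_i(G,f)/N$. The contributions of two edges are independent unless the edges have the same two ends, so its variance is at most $m/2$. Hence in some outcome the squared deviations of all the objectives add up to at most $sNm$. This gives $J_{\Phi'}(G)\ge J_\Phi(G)/N-\sqrt{sNm}$, and so $c_d(\Phi')=c_d(\Phi)/N$.
\end{proof}

The last proof is the usual separation into vertices of large and small degree, as in~\cite{LLS,FT}.

\begin{proof}[Proof of Proposition~\ref{prop:computable}]
We treat digraphs, the argument for graphs being the same. For one objective $\phi$, random colourings and complete digraphs give $c_d(\Phi)=\max_p\sum_{a,b}\phi(a,b)p_ap_b$, where $p$ ranges over probability distributions on $[k]$. This is computable.

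Now allow parallel edges, and let $B$ bound the absolute values of the entries. A \emph{template of order $t$} is a probability distribution on the ordered pairs from $[t]\cup\{*\}$ that gives no mass to pairs $(i,i)$ with $i\in[t]$. Given a colouring of $[t]$ and a distribution $p$ on $[k]$, draw a pair from the template and colour each occurrence of $*$ independently according to $p$. The value of the template is the maximum, over the colouring and $p$, of the least expectation of an objective. Let $c^{(t)}$ be the least value of a template of order $t$. The expectations are polynomials on a product of simplices, so $c^{(t)}$ can be computed to any accuracy.

Given a template, replace $*$ by many vertices and spread a much larger number of parallel edges evenly according to the template. The degree condition costs a negligible number of further edges. This shows that $c_d(\Phi)\le c^{(t)}$.

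Conversely, given a digraph with $m$ edges, keep its $t$ vertices of largest total degree and contract the rest to $*$, adding isolated vertices if necessary. Colour the digraph according to an optimal choice for the resulting template, treating the contracted vertices independently. Their total degrees $d(v)$ are at most $2m/t$, so each objective has variance at most $B^2\sum_vd(v)^2\le4B^2m^2/t$, the sum being over those vertices. In some outcome all $s$ deviations are at most $2Bm\sqrt{s/t}$. Thus $c_d(\Phi)\ge c^{(t)}-2B\sqrt{s/t}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our results also limit what can be proved. Let $\Phi$ be the problem for digraphs obtained from Theorems~\ref{thm:universal}(1) and~\ref{thm:local}. For rational $c$, the statement that every digraph satisfies $J_\Phi(G)\ge c|E(G)|$ is true exactly when $c\le\kappa^*$, and otherwise it has a finite counterexample. If ZFC is consistent and proved the statement for all rational $c<\kappa^*$, then listing proofs and counterexamples in parallel would compute $\kappa^*$. So, if ZFC is consistent, some true judicious partition inequality with a nonoptimal constant has no proof in ZFC.

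The problems constructed here have a very large number of parts, and our results say nothing about any particular classical problem. We do not know how few parts suffice, or whether two objectives suffice for graphs. Our unweighted objectives also count edges between many pairs of parts at once, whereas each objective in Scott's question involves one pair. Our method does not settle that case.

\begin{question}
For a digraph $F$ on $[k]$ with at least one edge, let $\Phi_F$ have one objective $e(V_i,V_j)$ for each edge $ij$ of $F$. Is there an algorithm that approximates $c_d(\Phi_F)$, given $F$ and $d$?
\end{question}

\end{document}
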